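\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\AZ}{\mathbf{A}_{\Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

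\title{\textbf{Almost all Hasse failures on Markoff-type cubic surfaces escape the Brauer--Manin obstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study integral points on the relative character varieties of the four-holed sphere with boundary traces $k\in\Z^4$, $|k_i|\le M$. Dao showed that a positive proportion of them have a Brauer--Manin obstruction to strong approximation and no algebraic obstruction to the integral Hasse principle. We show that the proportion is exactly $7037/7776$, also for the full Brauer group. We then prove that the Brauer--Manin obstruction explains $M^{2+o(1)}$ failures of the integral Hasse principle, whereas there are $\gg M^4/\sqrt{\log\log M}$ failures in all.
\end{abstract}

\section{Introduction}

Let $\cU$ be an affine scheme of finite type over $\Z$ with smooth generic fibre $U$, and put $\cU(\AZ)=U(\R)\times\prod_p\cU(\Z_p)$. The points orthogonal to $\Br U$, or to its algebraic part $\Br_1U$, form the integral Brauer--Manin sets of \cite{CTX09}:
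$$\cU(\Z)\subseteq\cU(\AZ)^{\Br}\subseteq\cU(\AZ)^{\Br_1}\subseteq\cU(\AZ).$$
We call $\cU$ a \emph{Hasse failure} if the last set is nonempty and the first is empty. The failure is \emph{explained by the Brauer--Manin obstruction} if the second set is already empty. If $\cU(\AZ)^{\Br}\ne\cU(\AZ)$, there is a Brauer--Manin obstruction to strong approximation.

For the Markoff surfaces $x^2+y^2+z^2-xyz=m$, Ghosh and Sarnak \cite{GS22} proved that the Hasse failures have density zero; see \cite{Mis24} for quantitative bounds. They conjectured that the number of failures with $0\le m\le M$ grows like $M^\theta$ for some $1/2<\theta<1$. Loughran and Mitankin \cite{LM21} showed that the Brauer--Manin obstruction explains $\asymp(M/\log M)^{1/2}$ failures with $|m|\le M$. The conjecture therefore predicts that almost no failure is explained. Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20} constructed $\gg(M/\log M)^{1/2}$ unexplained failures.

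Dao \cite{Dao24} took up these questions for the relative character varieties of the four-holed sphere. For $k=(k_1,k_2,k_3,k_4)\in\Z^4$, these are the schemes
\begin{equation}\label{eq:U}
\cU_k:\quad x^2+y^2+z^2+xyz=ax+by+cz+d,
\end{equation}
where
$$a=k_1k_2+k_3k_4,\quad b=k_1k_4+k_2k_3,\quad c=k_1k_3+k_2k_4,\quad d=4-\sum_i k_i^2-\prod_i k_i.$$
Call $k$ \emph{smooth} if the projective closure $X_k\subset\mathbb{P}^3$ of the generic fibre $U_k$ is smooth. Let $\cK(M)$ be the set of smooth $k\in\Z^4$ with all $|k_i|\le M$. The main theorem of \cite{Dao24} is
$$\#\{k\in\cK(M):\emptyset\ne\cU_k(\AZ)^{\Br_1}\ne\cU_k(\AZ)\}\asymp M^4.$$
The set of $k$ counted in its proof has density less than $10^{-21}$. Later work on these surfaces concerns reduction theory \cite{Shi23} and orbits modulo $p$ \cite{KN26}, and we know of no improvement of this count. Our first result gives an asymptotic formula, and does so for the whole Brauer group.

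\begin{theorem}\label{thm:main}
For smooth $k\in\Z^4$, the set $\cU_k(\AZ)$ is empty if and only if
\begin{enumerate}
\item[\textup{(a)}] three of the $k_i$ are divisible by $4$ and the other is odd, or
\item[\textup{(b)}] three of the $k_i$ are divisible by $3$ and the other is $\pm1$ or $\pm4$ modulo $9$.
\end{enumerate}
Moreover,
$$\#\{k\in\cK(M):\emptyset\ne\cU_k(\AZ)^{\Br}\ne\cU_k(\AZ)\}=\frac{7037}{7776}(2M)^4+O\Big(\frac{M^4}{\sqrt{\log M}}\Big),$$
and the same formula holds with $\Br_1$ in place of $\Br$.
\end{theorem}

The constant is the density of the locally soluble $k$. In \cite[Section 5]{Dao24}, Dao asks how many Hasse failures are explained by the Brauer--Manin obstruction and how many are not. He gives a few failures found by computer, and he expects the unexplained failures to outnumber the explained ones. The next two theorems confirm this.

\begin{theorem}\label{thm:BM}
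As $M\to\infty$,
$$\frac{M^2}{\sqrt{\log M}}\ll\#\{k\in\cK(M):\cU_k(\AZ)\ne\emptyset,\ \cU_k(\AZ)^{\Br}=\emptyset\}\ll M^2(\log M)^9.$$
\end{theorem}

\begin{theorem}\label{thm:fail}
Let $c_0>0$ be the constant \eqref{eq:c0}. As $M\to\infty$,
$$\#\{k\in\cK(M):\cU_k(\AZ)^{\Br}\ne\emptyset,\ \cU_k(\Z)=\emptyset\}\ge(c_0+o(1))\frac{M^4}{\sqrt{\log\log M}}.$$
\end{theorem}

Thus the proportion of Hasse failures that are explained is $M^{-2+o(1)}$. Theorem \ref{thm:fail} also shows that the analogue of the Ghosh--Sarnak power law is false for this family: compared with $M^4$, the number of failures does not even save a power of $\log M$. We expect Theorem \ref{thm:fail} to be sharp, but we do not prove a matching upper bound (see Section \ref{sec:remarks}).

The proofs use the quaternion algebra spanned by the representation attached to a point of $U_k$. For $k$ in certain classes modulo $16$, the algebra of any integral point is ramified at $2$, and hence at a second place. A reciprocity law shows that a suitable second place always exists, so this causes no Brauer--Manin obstruction. However, the smallest suitable prime can be large. A lattice point count on Shimura curves shows that algebras of discriminant above $(\log M)^{2+\varepsilon}$ give integral points for very few $k$.

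The paper is organized as follows. Section 2 introduces the quaternion algebra, and Section 3 describes the Brauer group. In Section 4 we study local points and prove Theorems \ref{thm:main} and \ref{thm:BM}. Theorem \ref{thm:fail} is proved in Section 5, and Section 6 discusses what remains open.

\medskip
\textbf{Notation.} We write $\Br_0U$ for the group of constant classes and $\overline U$ for the base change to $\overline\Q$. The symbol $(r,s)$ denotes a quaternion algebra or its class. Quadratic characters are identified with square classes and written additively. We put $\Z_\infty=\Q_\infty=\R$, and $\mu_p$ is the Haar probability measure on $\Z_p^4$. As usual, $v_p$ is the $p$-adic valuation, $\omega(q)$ is the number of prime factors of $q$, and $\varphi$ is Euler's function. Throughout, $M$ is large and implied constants may depend on $\varepsilon$.

\section{Background}

\subsection{Markoff-type cubic surfaces}

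Write \eqref{eq:U} as $f=0$, where $f$ is the left side minus the right side. Put
$$\delta_i=k_i^2-4,\qquad P(r,s,x)=r^2+s^2+x^2-rsx-4,\qquad P_{ij}(x)=P(k_i,k_j,x).$$
Direct expansion gives
\begin{gather}
4P_{ij}(x)=(2x-k_ik_j)^2-\delta_i\delta_j=(2k_j-k_ix)^2-\delta_i(x^2-4),\label{eq:P}\\
\Delta:=\Big(2\sum k_i^2-\prod k_i-16\Big)^2-\prod\delta_i=4\Res(P_{12},P_{34}),\label{eq:Delta}\\
f_y^2-xf_yf_z+f_z^2+(x^2-4)f=P_{12}(x)P_{34}(x),\label{eq:conic}
\end{gather}
where $f_y=2y+xz-b$ and $f_z=2z+xy-c$. The tuple $k$ is smooth if and only if $\Delta\prod\delta_i\ne0$ \cite[Lemma 3.6]{Dao24}. In particular, only $O(M^3)$ tuples in $[-M,M]^4$ are not smooth. A permutation of the $k_i$ permutes $a,b,c$, so it does not change $\cU_k$ up to isomorphism.

The map $(y,z)\mapsto(f_y,f_z)$ has determinant $4-x^2$. So for $x\ne\pm2$, the identity \eqref{eq:conic} turns the fibre over $x$ into a norm equation. By \eqref{eq:P}, we also have
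\begin{equation}\label{eq:symbol}
(\delta_i,P_{ij}(x))=(x^2-4,P_{ij}(x))
\end{equation}
whenever the entries are nonzero.

For smooth $k$, define the class
$$\cC_k=(\delta_1,\Delta)$$
in the Brauer group of the ground field. By \eqref{eq:Delta}, $\Delta$ is a norm from the quadratic algebra defined by $P_{12}$, so $(\delta_1\delta_2,\Delta)=0$. As $\Delta$ is symmetric, $\cC_k=(\delta_i,\Delta)$ for every $i$. Hence $\cC_k$ is invariant under permutations of $k$. It is also invariant under changing an even number of signs.

\subsection{Character varieties and quaternion algebras}

Let $K$ be a field of characteristic zero, and let $k\in K^4$.

\begin{definition}
A \emph{realization} of $k$ in a quaternion algebra $B$ over $K$ is a tuple $(g_1,g_2,g_3,g_4)$ of elements of reduced norm $1$ with $g_1g_2g_3g_4=1$ and $\tr g_i=k_i$. Its \emph{point} is $(\tr g_1g_2,\tr g_2g_3,\tr g_1g_3)$.
\end{definition}

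We use the following classical facts of Vogt and Fricke \cite[Section 5]{Gol09}. The point of a realization lies on $U_k$. Every point of $U_k(\overline K)$ comes from a realization in $\mathrm{M}_2(\overline K)$. The trace of any word in the $g_i$ is a polynomial in $k,x,y,z$ with integer coefficients.

The next lemma describes the canonical quaternion algebra of the character variety. The construction is standard; see for instance \cite{CRS22}.

\begin{lemma}\label{lem:quat}
Let $k$ be smooth. Each $Q=(x,y,z)\in U_k(K)$ is the point of a realization in a quaternion algebra $B_Q$ over $K$, and $B_Q$ is unique up to isomorphism. It equals $(\delta_1,P_{12}(x))$ if $P_{12}(x)\ne0$, and $(\delta_3,P_{34}(x))$ if $P_{34}(x)\ne0$. If $K$ is $\Q$ or $\Q_p$, and $k$ and $Q$ are integral, then the $g_i$ lie in a maximal order.
\end{lemma}

\begin{proof}
Choose a realization over $\overline K$ with point $Q$, and note that $x=\tr g_3g_4$ as well. By \eqref{eq:Delta}, one of $P_{12}(x),P_{34}(x)$ is nonzero, say the first. The elements $I=2g_1-k_1$ and $J=g_1g_2-g_2g_1$ satisfy
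$$IJ=-JI,\qquad I^2=\delta_1,\qquad J^2=\tr[g_1,g_2]-2=P_{12}(x).$$
So $1,I,J,IJ$ is an orthogonal basis for the trace form. Every word in the $g_i$ pairs with this basis into $K$, and hence lies in its $K$-span $(\delta_1,P_{12}(x))$. The same formulas, applied in any $B$, give uniqueness. In the integral case the pairings are integral, so the words span an order.
\end{proof}

Applied to the generic point, the lemma shows that the two symbols agree over $K(U_k)$. The open sets $P_{12}(x)\ne0$ and $P_{34}(x)\ne0$ cover $U_k$, so we obtain a class
$$\cA=(\delta_1,P_{12}(x))=(\delta_3,P_{34}(x))\in\Br_1U_k,\qquad\text{with }\cA(Q)=[B_Q].$$

For a place $v$, let $D_v$ be the quaternion division algebra over $\Q_v$. Put
\begin{align*}
\Sigma_v&=\{k\in\Z_v^4: k\text{ has a realization in }\SL_2(\Z_v)\},\\
\Omega_v&=\{k\in\Z_v^4: k\text{ has a realization in }D_v\}.
\end{align*}
The norm one group of $D_v$ is compact, and for finite $v$ it lies in the maximal order. Thus $\Omega_v$ is compact. For smooth $k$, Lemma \ref{lem:quat} shows that $\inv_v\cA$ takes the value $0$ on $\cU_k(\Z_v)$ exactly when $k\in\Sigma_v$, and the value $1/2$ exactly when $k\in\Omega_v$.

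Both sets are stable under changing an even number of signs. They are also stable under permutations, by the moves $(g_i,g_{i+1})\mapsto(g_{i+1},g_{i+1}^{-1}g_ig_{i+1})$. Finally, the residue field $\F_{p^2}$ of $D_p$ is commutative, so the formula for $J^2$ gives
\begin{equation}\label{eq:divides}
p\mid P(\tr g,\tr g',\tr gg')\qquad\text{for all $g,g'\in D_p$ of norm $1$.}
\end{equation}

\section{The Brauer group of Markoff-type cubic surfaces}

In this section $k\in\Z^4$ is smooth, $U=U_k$ and $X=X_k$. No $\delta_i$ is a square, because $k_i\ne\pm2$. Let $\chi_i\ne0$ be the quadratic character of $\delta_i$. Choose $\lambda_i\in\overline\Q$ with $\lambda_i+\lambda_i^{-1}=k_i$, and put $E=\Q(\lambda_1,\dots,\lambda_4)$.

\subsection{Geometry of the surfaces}

The boundary $X\setminus U$ is a triangle of lines $L_1,L_2,L_3$, cut out in the plane at infinity by $x=0$, $y=0$ and $z=0$ respectively. The curve $L_1^\circ=L_1\setminus(L_2\cup L_3)$ is a copy of $\mathbb{G}_m$ with coordinate $s=-y/z$. We need two facts from \cite[Propositions 2.1 and 2.2]{CTWX20}.
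\begin{enumerate}
\item[(G1)] The units on $\overline U$ are constant, and $\Pic\overline U=\Pic\overline X/\bigoplus\Z L_j$ is free of rank $4$. Hence $\Br_1U/\Br_0U\cong H^1(\Q,\Pic\overline U)$.
\item[(G2)] The residue along $L_1$ gives an isomorphism of Galois modules $\Br\overline U\cong H^1(\overline{L_1^\circ},\Q/\Z)\cong\Q/\Z(-1)$.
\end{enumerate}
We also use that residues commute with restriction to a curve meeting the divisor transversally \cite[Section 3.7]{CTS21}.

The function $x$ defines a conic bundle on $X$, with fibre $F=L_2+L_3$ at infinity. For $\mu=\lambda_1\lambda_2$ and $x=\mu+\mu^{-1}$, one checks that
$$f=(y+\mu z-\lambda_1k_4-\lambda_2k_3)(y+\mu^{-1}z-\lambda_1^{-1}k_4-\lambda_2^{-1}k_3).$$
Let $\ell_{12}^{++}$ be the line in this fibre given by the first factor. Define $\ell_{12}^{\pm\pm}$ by replacing $(\lambda_1,\lambda_2)$ with $(\lambda_1^{\pm1},\lambda_2^{\pm1})$. Define $\ell_{34}^{\pm\pm}$ by applying the permutation $(13)(24)$ of the indices, which fixes $f$. The fibres over the four distinct roots of $P_{12}P_{34}$ are $\ell_{ij}^{++}+\ell_{ij}^{--}$ and $\ell_{ij}^{+-}+\ell_{ij}^{-+}$, for $ij=12,34$. Each of these eight lines meets the boundary once, transversally, at a point of $L_1^\circ$. For $\ell_{ij}^{++}$ this point is $s=\lambda_i\lambda_j$.

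\subsection{The algebraic Brauer group}

Put $R=\{r\in\F_2^4:\sum r_i\chi_i=0\}$. When $R=0$, the group $\Br_1U/\Br_0U$ was determined in \cite[Theorem 3.8]{Dao24}. Our derivation of the exact sequence below parallels that of Tian and Wei \cite[Section 4]{TW26} for the surfaces $ax^2+by^2+cz^2-xyz=m$.

\begin{proposition}\label{prop:alg}
There is an exact sequence
$$0\to\Z/2\Z\to\Br_1U/\Br_0U\to R\to0.$$
A class with image $r\in R$ has residue $r_1\chi_1+r_2\chi_2$ along $L_1$. The class $\cA$ is nonconstant and has residue zero along $L_1$.
\end{proposition}

\begin{proof}
In $\Pic\overline X$ put
$$\alpha_1=\ell_{12}^{++}-\ell_{12}^{-+},\quad\alpha_2=\ell_{12}^{++}-\ell_{12}^{+-},\quad\alpha_3=\ell_{34}^{++}-\ell_{34}^{-+},\quad\alpha_4=\ell_{34}^{++}-\ell_{34}^{+-}.$$
These classes are orthogonal to the $L_j$. Since all fibres are linearly equivalent, Galois acts on $\alpha_i$ through $\chi_i$. For a divisor $D$, put $n(D)=(D\cdot\alpha_i)_i\in\Z^4$. From $\alpha_1+\alpha_2=2\ell_{12}^{++}-F$ and $\alpha_3+\alpha_4=2\ell_{34}^{++}-F$ we get
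\begin{equation}\label{eq:parity}
n_1+n_2\equiv n_3+n_4\equiv D\cdot F\pmod 2.
\end{equation}
So $n$ maps $\Pic\overline U$ to $\Lambda=\{n\in\Z^4:\sum n_i\text{ is even}\}$. The eight lines have images $(\pm1,\pm1,0,0)$ and $(0,0,\pm1,\pm1)$, and a geometric section of the conic bundle has $n_1+n_2$ odd. Thus the map is onto, and it is an isomorphism by (G1). Now take the cohomology of
$$0\to\Lambda\to\bigoplus_i\Z(\chi_i)\to\Z/2\Z\to0.$$
Here $H^0(\Q,\Z(\chi_i))=0$, and $H^1(\Q,\Z(\chi_i))$ has order $2$, with a generator that reduces modulo $2$ to $\chi_i$. This gives the exact sequence.

Up to sign, the residues along the $L_j$ are given by the connecting map
$$H^1(\Q,\Pic\overline U)\to H^2\Big(\Q,\bigoplus_j\Z L_j\Big)=\bigoplus_jH^1(\Q,\Q/\Z),$$
since both are induced by the divisor map on $H^2(\Q,\overline\Q(X)^\times)$. The Galois-invariant map $D\mapsto\frac12D\cdot F$ sends $L_1,L_2,L_3$ to $1,0,0$. So the first component of the connecting map is induced by the resulting homomorphism $\Pic\overline U\to\Q/\Z$. By \eqref{eq:parity} this homomorphism is $(n_1+n_2)/2$, which gives the residue formula.

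On $L_1$ we have $x=s+s^{-1}$, so $\cA$ is unramified there. By \eqref{eq:conic} and \eqref{eq:symbol}, the generic conic has class $(\delta_1,P_{12})+(\delta_3,P_{34})\in\Br\Q(x)$. By Witt's theorem, this class generates the kernel of $\Br\Q(x)\to\Br\Q(U)$. If $\cA$ were constant, one of the two summands would therefore be constant in $\Br\Q(x)$. But the residue of $(\delta_i,P_{ij})$ at a root of $P_{ij}$ is the class of $\delta_i$ in $\Q(\sqrt{\delta_i\delta_j})$. It is nontrivial, as neither $\delta_i$ nor $\delta_j$ is a rational square.
\end{proof}

\subsection{The transcendental Brauer group}

As in \cite[Proposition 4.1]{LM21} and \cite[Proposition 3.9]{Dao24}, we restrict a transcendental class to lines.

\begin{proposition}\label{prop:trans}
If $\Br U\ne\Br_1U$, then $\prod_i(k_i\pm2)$ is a square for some choice of the four signs. This happens for $O(M^2(\log M)^9)$ tuples $k\in\cK(M)$.
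\end{proposition}

\begin{proof}
Let $\beta\in\Br U\setminus\Br_1U$. The Galois invariants of $\Q/\Z(-1)$ have order $2$. By (G2), the residue of $\beta$ on $L_1^\circ$ is therefore the square class of $s$ plus a constant character $\psi\in H^1(\Q,\Q/\Z)$.

Over $E$, the class $\beta$ is constant on each of the affine lines $\ell_{12}^{++}\cap U$ and $\ell_{34}^{++}\cap U$. So its residue vanishes at $s=\lambda_1\lambda_2$ and at $s=\lambda_3\lambda_4$. Subtracting eliminates $\psi$ and shows that $\prod\lambda_i$ is a square in $E$. Since $\lambda_i(k_i+2)=(1+\lambda_i)^2$, the product $\prod(k_i+2)$ is also a square in $E$. By Kummer theory, it becomes a rational square after multiplication by some of the $\delta_i=(k_i-2)(k_i+2)$. This is the first claim.

The square in question is nonzero. Writing $d_j$ for the $j$-fold divisor function, the number of such $k$ is
$$\ll\sum_{n\le(M+2)^2}d_4(n^2)\le\sum_{n\le(M+2)^2}d_{10}(n)\ll M^2(\log M)^9.\qedhere$$
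\end{proof}

\section{The Brauer--Manin obstruction}

\subsection{Local integral points}

By the \emph{invariant} of a local point we mean the value of $\inv_v\cA$ at it.

\begin{lemma}\label{lem:fibre}
Let $k\in\Z_p^4$ be smooth and let $x\in\Z_p$.
\begin{enumerate}
\item[\textup{(1)}] If $P_{12}(x)P_{34}(x)$ is a unit, the fibre over $x$ has $\Z_p$-points, all of invariant $0$.
\item[\textup{(2)}] Suppose that $T^2-xT+1$ is irreducible modulo $p$; for $p=2$ this means that $x$ is odd. Then the fibre has a $\Z_p$-point if and only if $P_{12}(x)P_{34}(x)$ is zero or has even valuation. The invariant is half the valuation of any nonzero one of the two factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closure of the fibre is a conic of half-discriminant $-P_{12}(x)P_{34}(x)$. Its reduction is smooth and has $p+1$ points, at most two of them at infinity. Hensel's lemma gives a $\Z_p$-point, and \eqref{eq:divides} gives the invariant.

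(2) Here $4-x^2$ is a unit. By \eqref{eq:conic}, the fibre is a norm equation for the ring of integers of the unramified quadratic extension. The invariant is given by \eqref{eq:symbol}.
\end{proof}

\begin{definition}
A tuple $k\in\Z_2^4$ is \emph{exceptional} if, after a permutation and an even number of sign changes, $k_1\equiv k_2\equiv k_3\equiv-1\pmod4$ and
$$k_4\equiv0,1\pmod 4\qquad\text{or}\qquad k_4\equiv10\pmod{16}.$$
\end{definition}

A tuple with four odd entries is exceptional exactly when $\prod k_i\equiv-1\pmod4$. These tuples have measure $1/32$. The exceptional tuples with three odd entries have measure $4\cdot\frac18\cdot\frac5{16}=\frac5{32}$. So the exceptional set is a union of classes modulo $16$ of measure $3/16$.

\begin{proposition}\label{prop:local}
Let $k\in\Z_v^4$ be smooth, and let \textup{(a)}, \textup{(b)} be the conditions of Theorem \ref{thm:main}.
\begin{enumerate}
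\item[\textup{(1)}] If $v\ne2,3$, then $k\in\Sigma_v$.
\item[\textup{(2)}] Let $v=3$. If \textup{(b)} holds, then $\cU_k(\Z_3)=\emptyset$. Otherwise $k\in\Sigma_3$.
\item[\textup{(3)}] Let $v=2$. If \textup{(a)} holds, then $\cU_k(\Z_2)=\emptyset$. If $k$ is exceptional, then $k\in\Omega_2\setminus\Sigma_2$ and $\inv_2\cC_k=1/2$. In all other cases $k\in\Sigma_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For large real $x$, the fibre is a hyperbola and $P_{12}(x)>0$. For $p\ge5$, the monic quartic $P_{12}P_{34}$ does not vanish on all of $\F_p$, so Lemma \ref{lem:fibre}(1) applies.

(2) The roots of $P_{ij}$ in $\F_3$ are $\pm1$ if $3$ divides both $k_i$ and $k_j$. The only root is $0$ if $3$ divides just one of them, and $-k_ik_j$ if it divides neither. So Lemma \ref{lem:fibre}(1) applies unless exactly three entries, say $k_1,k_2,k_3$, are divisible by $3$.

In that case $3\mid a,b,c,d$, and the only solution modulo $3$ is $(0,0,0)$. Solubility forces $9\mid d$, that is, $k_4\equiv\pm2\pmod9$. Conversely, let $9\mid d$. After a translation, the equation $f(3x,3y,3z)/9=0$ reduces modulo $3$ to $x^2+y^2+z^2=e$ for some $e$. One of $(1,0,0),(1,1,0),(1,1,1)$ is a smooth solution, and it lifts. At the resulting point $P_{12}$ is a unit, so the invariant is $0$.

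(3) We distinguish cases by the number of odd entries. If there are none, use Lemma \ref{lem:fibre}(1) with $x=1$. If there are two, arrange that they are $k_1,k_3$ and use it with $x=0$. For the other cases, note that when $k_4=2h$,
\begin{equation}\label{eq:P34}
P_{34}(x)=(x-hk_3)^2-(h^2-1)\delta_3.
\end{equation}

\emph{One odd entry}, say $k_3$. Under (a), the equation reads $x^2+y^2+z^2+xyz\equiv3\pmod4$, which has no solution. Otherwise we may take $k_4=2h$ with $h$ odd. For $x=hk_3+2$, the valuations of $P_{12}(x)$ and $P_{34}(x)$ are $0$ and $2$. So $k\in\Sigma_2$ by Lemma \ref{lem:fibre}(2).

In the remaining cases we may assume $k_1\equiv k_2\equiv k_3\equiv-1\pmod4$. Then $\delta_1\equiv5\pmod8$, so $\inv_2\cC_k=\frac12v_2(\Delta)$. For odd $k_i,k_j$ we have $P_{ij}\equiv x^2-k_ik_jx-2\pmod8$. Hence $P_{ij}$ has an odd root congruent to $-k_ik_j$ modulo $4$ and an even root congruent to $2k_ik_j$ modulo $8$. Let $\theta\equiv-1\pmod4$ and $\theta'\equiv2\pmod8$ be the roots of $P_{12}$. Then $\Delta=4P_{34}(\theta)P_{34}(\theta')$. By Lemma \ref{lem:fibre}(2), there is a $\Z_2$-point with $x=\theta$, and its invariant is $\frac12v_2(P_{34}(\theta))$.

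\emph{Three odd entries}, with $k_4=2h$. Here $P_{34}(\theta')$ is odd, so the point just found has invariant $\inv_2\cC_k$. For every $x\equiv-1\pmod4$, formula \eqref{eq:P34} gives
$$v_2(P_{34}(x))=\begin{cases}1&\text{if $h$ is even},\\2&\text{if }h\equiv3\pmod4,\\3&\text{if }h\equiv5\pmod8.\end{cases}$$
If $h\equiv1\pmod8$, then $16\mid P_{34}(\theta)$ and $P_{34}(\theta+4)-P_{34}(\theta)\equiv16\pmod{32}$. So one of $x=\theta$ and $x=\theta+4$ gives valuation $4$. Thus $k\in\Sigma_2$ whenever $k$ is not exceptional. For exceptional $k$, we get $k\in\Omega_2$ and $\inv_2\cC_k=1/2$.

Suppose that an exceptional $k$ had a realization in $\SL_2(\Z_2)$. In $\SL_2(\F_2)\cong S_3$, the elements $g_1,g_2,g_3$ are $3$-cycles. Then $g_4$ is an even permutation of even trace, so $g_4\equiv1\pmod2$ and $x=\tr g_3g_4$ is odd. As the invariant is $0$, we have $v_2(P_{12}(x))\ne1$, whence $x\equiv\theta\pmod4$. But then $v_2(P_{34}(x))$ is odd, a contradiction.

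\emph{Four odd entries.} Let $\phi\equiv k_4\pmod4$ and $\phi'\equiv-2k_4\pmod8$ be the roots of $P_{34}$. If $k_4\equiv-1\pmod4$, take $x=\theta$ when $v_2(\theta-\phi)=2$, and $x=\theta+4$ otherwise. This gives a point of invariant $0$.

If $k_4\equiv1\pmod4$, then $v_2(P_{34}(\theta))=1$ and $v_2(P_{34}(\theta'))=2$. So $k\in\Omega_2$ and $\inv_2\cC_k=1/2$. Recall that $\SL_2(\Z/4\Z)$ has a homomorphism onto $\Z/4\Z$ which sends $-1$ to $2$. An element of trace $-1$ has cube $1$, so it maps to $0$. An element of trace $1$ therefore maps to $2$. Hence $g_1g_2g_3g_4=1$ is impossible in $\SL_2(\Z_2)$.
\end{proof}

This proves the first assertion of Theorem \ref{thm:main}.

\subsection{Brauer--Manin obstruction from the quaternion algebra}

\begin{lemma}\label{lem:recip}
Let $k\in\Z^4$ be smooth and let $v\ne2$. If $\inv_v\cC_k=1/2$, then $k\in\Omega_v$.
\end{lemma}

\begin{proof}
Since $\cC_k=(\delta_i,\Delta)$ for all $i$, no $\delta_i$ is a square in $\Q_v$. There are at most three nontrivial square classes, so after a permutation $\delta_1\delta_2$ is a square. Then $P_{12}$ has distinct roots $\theta,\theta'\in\Q_v$, and $\cC_k=(\delta_3,P_{34}(\theta))+(\delta_3,P_{34}(\theta'))$ over $\Q_v$. We may assume that the first summand is nonzero.

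Since $\theta$ is a simple root, $P_{12}$ takes values in every square class near $\theta$. So there is $x\ne\pm2$ near $\theta$ for which $(\delta_1,P_{12}(x))$ and $(\delta_3,P_{34}(x))$ are both nonzero. By \eqref{eq:symbol}, $(x^2-4,P_{12}(x)P_{34}(x))=0$. By \eqref{eq:conic}, the fibre over $x$ has a $\Q_v$-point $Q$, and $B_Q=D_v$.
\end{proof}

\begin{theorem}\label{thm:A}
Let $k\in\Z^4$ be smooth with $\cU_k(\AZ)\ne\emptyset$. There is a set $S$ of places, either empty or of the form $\{2,v_0\}$ with $v_0\ne2$, such that $k\in\Omega_v$ for $v\in S$ and $k\in\Sigma_v$ for $v\notin S$. In particular, $\cU_k(\AZ)^{\cA}\ne\emptyset$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:local}, we can take $S=\emptyset$ unless $k$ is exceptional. In that case $\cC_k\in\Br\Q$ is ramified at $2$, and so by Hilbert reciprocity at another place $v_0$. Apply Lemma \ref{lem:recip} at $v_0$.
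\end{proof}

We next measure $\Omega_p$ for odd $p$. Consider the tuples $(\lambda_1,\dots,\lambda_4)$ of norm one elements of $\F_{p^2}$ with product $1$. Call such a tuple \emph{generic} if $\lambda_i^2\ne1$ and $(\lambda_i\lambda_j)^2\ne1$ for all $i\ne j$. Let $W_p\subset\F_p^4$ be the set of all $(\lambda_i+\lambda_i^{-1})_i$, and let $W_p^\circ$ be the subset coming from generic tuples. Note that $(2,2,2,0)\notin W_p$.

\begin{lemma}\label{lem:W}
Let $p$ be odd. Every $k\in\Omega_p$ reduces into $W_p$, and every smooth $k$ that reduces into $W_p^\circ$ lies in $\Omega_p$. Both $W_p$ and $W_p^\circ$ have $p^3/2+O(p^2)$ elements. In particular, $\mu_p(\Omega_p)=1/(2p)+O(p^{-2})$.
\end{lemma}

\begin{proof}
For the first claim, reduce a realization to the residue field of $D_p$.

If $k$ reduces into $W_p^\circ$, then $\bar x=\lambda_1\lambda_2+(\lambda_1\lambda_2)^{-1}$ is a simple root of both $P_{12}$ and $P_{34}$ modulo $p$. Also $T^2-\bar xT+1$ is irreducible. As $p\ge3$, some lift $x$ of $\bar x$ has $v_p(P_{12}(x))=v_p(P_{34}(x))=1$. Lemma \ref{lem:fibre}(2) gives a point of invariant $1/2$.

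There are $(p+1)^3$ tuples $\lambda$, of which $O(p^2)$ are not generic. Inverting the entries indexed by a set $I$ preserves the product only if $\prod_{i\in I}\lambda_i^2=1$. So a generic tuple has the same image as its inverse and as no other tuple.
\end{proof}

\subsection{A family of obstructions}

The following examples are in the spirit of the reciprocity obstructions of \cite{GS22,LM21,CTWX20}.

\begin{proposition}\label{prop:example}
Let $k=(4,4,k_3,k_4)$ with $k_3\equiv6\pmod{48}$ and $k_4\equiv19\pmod{36}$. Suppose that every prime factor of $m=k_3-k_4$ is $\pm1$ modulo $12$. Then $k$ is smooth, $\cU_k(\AZ)\ne\emptyset$ and $\cU_k(\AZ)^{\Br_1}=\emptyset$.
\end{proposition}

\begin{proof}
We have $P_{12}=(x-2)(x-14)$, so $\Delta/4=P_{34}(2)P_{34}(14)$ is odd. No $k_i$ is $\pm2$, so $k$ is smooth. Neither (a) nor (b) holds. Put
$$\sigma=k_3+k_4,\qquad w=y+z-2\sigma,\qquad\xi=2-x,\qquad\eta=yz+x-14-k_3k_4.$$
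Then $f=w^2-3m^2-\xi\eta$, so on $\cU_k$ we have
$$\xi\eta=w^2-3m^2,\qquad\xi+\eta=yz-12-k_3k_4.$$
Since $3$ is a square along $\xi=0$, the class $\mathcal B=(\xi,3)=(\eta,3)$ lies in $\Br_1U_k$. It vanishes at $\infty$ and at the primes $p\equiv\pm1\pmod{12}$. At any other prime $p\ge5$, the number $w^2-3m^2$ is a unit, so $\mathcal B$ vanishes on $\cU_k(\Z_p)$.

Let $p=3$. We claim that $\xi$ or $\eta$ is $1$ modulo $3$, so that $\mathcal B$ vanishes. Modulo $3$ we have $w\equiv y+z+1$ and $\xi+\eta\equiv yz$. If $3\mid w$, then $v_3(\xi\eta)=1$, so $yz\not\equiv0$. This forces $y\equiv z\equiv1$, and the claim follows. If $3\nmid w$, then $\xi\equiv\eta\equiv\pm1$. The sign $-1$ would force $(x,y,z)\equiv(0,-1,-1)$. Then $f_y\equiv f_z\equiv0$, and \eqref{eq:conic} gives $9\mid P_{12}(x)P_{34}(x)$. This is impossible, because $P_{12}(x)$ is a unit and $P_{34}(x)\equiv k_4^2-4\equiv-3\pmod9$.

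Let $p=2$. If $w$ were odd, then $v_2(\xi\eta)=1$, so $\xi+\eta$ would be odd, although $yz$ would be even. So $w$ is even, $\xi\equiv\eta\equiv\pm1\pmod4$, and $y=2y'$, $z=2z'$. The congruences on $k_3,k_4$ give $13+k_3k_4-3m^2\equiv4\pmod{16}$. Hence
$$\tfrac14(\xi-1)(\eta-1)\equiv(y'+z'-\sigma)^2-y'z'+1\pmod4.$$
The right side is $2$ modulo $4$ if $y',z'$ are both even, and it is odd otherwise. Therefore $\xi\equiv-1\pmod4$ and $\inv_2\mathcal B=1/2$. So the local invariants of $\mathcal B$ always have sum $1/2$.
\end{proof}

\subsection{Counting results}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
By Landau's theorem, there are $\gg M/\sqrt{\log M}$ positive integers $n\le M/2$ whose prime factors are all $\pm1$ modulo $12$. For each one, choose the sign so that $m=\pm n\equiv-1\pmod{12}$. With $k_4=k_3-m$, the congruences of Proposition \ref{prop:example} define one class of $k_3$ modulo $144$. This gives the lower bound.

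For the upper bound, let $k\in\cK(M)$ be locally soluble with empty Brauer--Manin set. By Proposition \ref{prop:trans}, we may assume that $\Br U_k=\Br_1U_k$. Then $R\ne0$, by Proposition \ref{prop:alg} and Theorem \ref{thm:A}.

Let $V$ be the group of quadratic characters of $\Q$, modulo the finite subgroup of those unramified at all primes $p\ge13$. A given character is equal to $\chi_i$ for $O(\log M)$ values of $k_i$, uniformly, because $\lambda_i$ is a unit of the corresponding quadratic field. If the images of the $\chi_i$ span a subspace of $V$ of dimension at most $2$, then two of the entries determine the other two characters up to $O(1)$ choices. There are $O(M^2(\log M)^2)$ such $k$. So we may assume that the span has dimension at least $3$. In particular, $R=\{0,r\}$. Let $S$ be as in Theorem \ref{thm:A}.

\emph{Claim: for $i\ne j$, the character $\psi=r_i\chi_i+r_j\chi_j$ is unramified at every prime $p\ge13$ outside $S$.}

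Suppose that $\psi$ is ramified at such a prime $p$. After a permutation, $(i,j)=(1,2)$. By Proposition \ref{prop:alg}, $\Br U_k/\Br_0U_k$ is generated by $\cA$ and a class $\beta$ with residue $\psi$ along $L_1$, and $2\beta\in\langle\cA\rangle$. Since $(p-3)/2>4$, there is $x\in\Z_p$ such that $x^2-4$ is the square of a unit and $P_{12}(x)P_{34}(x)$ is a unit. By \eqref{eq:conic}, the fibre over $x$ is $\mathbb{G}_{m,\Z_p}$, say with coordinate $u$. Its two points at infinity are transversal intersections with $L_1^\circ$. So the restriction of $\beta$ differs from $(\psi,u)$ by a class on $\mathbb{A}^1_{\Q_p}$, which is constant.

As $\psi$ is ramified, $\inv_p\beta$ takes two values differing by $1/2$ for $u\in\Z_p^\times$. On these points $\inv_p\cA=0$, by Lemma \ref{lem:fibre}(1). Since $p\notin S$, there is an adelic point orthogonal to $\cA$ whose $p$-component lies on this fibre. Its pairing with $\beta$ is $0$ or $1/2$, and we can make it $0$ by changing $u$. This contradiction proves the claim.

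The characters in the claim lie in a subspace $V_0\subset V$ of dimension at most $1$. If $r$ has weight $4$, then all $\chi_1+\chi_j$ lie in $V_0$. If $r$ has smaller weight, then $\chi_i\in V_0$ for each $i$ in its support. The span has dimension at least $3$, so only one case remains. Up to permutation, $\chi_1=\chi_2$, and this character is ramified at exactly one prime $p\ge13$, which lies in $S$.

Then $k_1,k_2\equiv\pm2\pmod p$ and $p\le M+2$. Since $k\in\Omega_p$, Lemma \ref{lem:W} gives $k_3\equiv\pm k_4\pmod p$. The number of such $k$ is
$$\ll\sum_{p\le M+2}(\log M)^2\,\frac{M^2}p\ll M^2(\log M)^3.\qedhere$$
\end{proof}

We will use the following form of the fundamental lemma of the sieve.

\begin{lemma}\label{lem:sieve}
Fix a class in $(\Z/q_0\Z)^4$. For $p\nmid q_0$, let $E_p\subsetneq\F_p^4$ have $p^3/2+O(p^2)$ elements. Let $2\le Z\le M^{1/4}$ and $u=\log M/(4\log Z)$. The number of $k\in[-M,M]^4$ in the given class that avoid $E_p$ for all $p\le Z$ with $p\nmid q_0$ is
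$$(1+O(e^{-u}))\Big(\frac{2M}{q_0}\Big)^4\prod_{p\le Z,\ p\nmid q_0}\Big(1-\frac{\#E_p}{p^4}\Big)+O_{q_0}(M^{7/2}).$$
\end{lemma}

\begin{proof}
Let $n\le M^{1/4}$ be squarefree and prime to $q_0$. The number of $k$ in the class that reduce into $E_p$ for all $p\mid n$ is $(2M/q_0)^4\prod_{p\mid n}(\#E_p/p^4)+O(nM^3)$. Now apply \cite[Fundamental Lemma 6.3]{IK04} with level $M^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (a) and (b) have densities $1/32$ and $16/243$. So the number of locally soluble $k\in\cK(M)$ is
$$\frac{31}{32}\cdot\frac{227}{243}(2M)^4+O(M^3)=\frac{7037}{7776}(2M)^4+O(M^3).$$
By Theorem \ref{thm:BM}, both Brauer--Manin sets are nonempty for all but $O(M^2(\log M)^9)$ of them.

As in \cite{BBL16}, we now look for a prime at which the invariant is not constant. If $k$ reduces into $W_p^\circ$ for some $p\ge5$, then $k\in\Sigma_p\cap\Omega_p$. For locally soluble $k$, this gives $\cU_k(\AZ)^{\cA}\ne\cU_k(\AZ)$. By Lemma \ref{lem:sieve} with $Z=M^{1/4}$ and Mertens' theorem, only $O(M^4/\sqrt{\log M})$ tuples have no such prime.
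\end{proof}

\section{Hasse failures beyond the Brauer--Manin obstruction}

The main step towards Theorem \ref{thm:fail} is the following estimate. The discriminant of a quaternion algebra over $\Q$ means the product of its ramified primes.

\begin{proposition}\label{prop:key}
Let $Z\ge2$ and $\varepsilon>0$. The number of $k\in\cK(M)$ for which some $Q\in\cU_k(\Z)$ has $B_Q$ of discriminant greater than $Z$ is
$$\ll\frac{M^4(\log M)^2}{Z^{1-\varepsilon}}+M^{23/6+\varepsilon}.$$
\end{proposition}

\subsection{Markoff descent}

The next lemma is a form of the descent in \cite[Lemma 4.4]{Wha20} which keeps track of the algebra.

\begin{lemma}\label{lem:descent}
There is an absolute constant $C$ with the following property. If $k\in\cK(M)$ and $Q\in\cU_k(\Z)$, then some permutation of $k$ has a realization in a maximal order of $B_Q$ with $|\tr g_1g_2|\le CM^{4/3}$.
\end{lemma}

\begin{proof}
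By Lemma \ref{lem:quat}, $B_Q$ is determined by $k$ and $x$. Applying that lemma to $(g_2,g_3,g_4,g_1)$ shows that it is also determined by $k$ and $y$. So the three Vieta involutions, such as $z\mapsto z'=c-xy-z$, preserve $B_Q$.

Choose a point in the orbit of $Q$ with $|x|+|y|+|z|$ minimal. To bound its smallest coordinate, we may assume by symmetry that $2M\le|x|\le|y|\le|z|$. We have $|z'|\ge|z|$ and $|c|\le2M^2$, so $|z'|\ge|xy|/4$. Hence
$$\tfrac14|x|y^2\le|zz'|=|x^2+y^2-ax-by-d|\ll y^2+M^2|y|+M^4.$$
This gives $|x|\ll1+M^2/|x|+M^4/x^2$, so $|x|\ll M^{4/3}$.

Thus one of the three coordinates is $O(M^{4/3})$. Take a realization of the point in a maximal order. If necessary, replace it by $(g_2,g_3,g_4,g_1)$ or by $(g_1,g_3,g_3^{-1}g_2g_3,g_4)$.
\end{proof}

\subsection{Counting on Shimura curves}

Let $q>1$ be the discriminant of an indefinite quaternion algebra over $\Q$. Fix a maximal order $\mathcal O_q$ in it, and let $\Gamma_q\subset\SL_2(\R)$ be its norm one group. We need the following standard results.

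\begin{enumerate}
\item[(S1)] All maximal orders are conjugate. The group $\Q^\times\Gamma_q$ has index at most $2^{\omega(q)+1}$ in the normalizer of $\mathcal O_q$. The quotient $\Gamma_q\backslash\mathbb H$ is compact, of area $\frac\pi3\varphi(q)$. See \cite{Voi21}.
\item[(S2)] The nonzero Laplace eigenvalues on $\Gamma_q\backslash\mathbb H$ are at least $3/16$. This is Selberg's theorem combined with the Jacquet--Langlands correspondence; see \cite{Ber16}.
\item[(S3)] For $x\ne\pm2$, let $h_q(x)$ be the number of conjugacy classes of trace $x$ in $\Gamma_q$, and let $h(x)$ be the same number for $\SL_2(\Z)$. Then $h_q(x)\le2^{\omega(q)+1}h(x)$, by Eichler's formula for optimal embeddings \cite[Chapter 30]{Voi21}. For $T\ge2$, the prime geodesic theorem \cite{Sar82} gives $\sum_{|x|\le T,\,x\ne\pm2}h(x)\ll T^2/\log T$.
\end{enumerate}

Let $\|\cdot\|$ be the Euclidean norm on $2\times2$ matrices.

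\begin{lemma}\label{lem:lattice}
Uniformly in $q$, in $A,A'\in\SL_2(\R)$ and in $Y\ge1$,
$$\#\{g\in\Gamma_q:\|A^{-1}gA'\|^2\le Y\}\ll\frac Y{\varphi(q)}+Y^{3/4}.$$
\end{lemma}

\begin{proof}
Put $w=Ai$ and $w'=A'i$. Every $g$ that is counted has $\operatorname{dist}(w,gw')\le\log Y$. Let $\Phi_w$ be the sum of the indicator functions of the $\Gamma_q$-translates of the unit disc about $w$.

The algebra is a division algebra, so $|\det(g-g')|\ge1$ for distinct $g,g'\in\Gamma_q$. Hence the elements of $A^{-1}\Gamma_qA$ are uniformly separated, and only $O(1)$ elements of $\Gamma_q$ move $w$ by at most $2$. So $\Phi_w\ll1$, and its $L^1$ and $L^2$ norms on $\Gamma_q\backslash\mathbb H$ are $O(1)$. The same holds for $\Phi_{w'}$.

Let $\mathcal T$ be the operator of integration over discs of radius $\log Y+2$. By unfolding, our count is $\ll\langle\mathcal T\Phi_w,\Phi_{w'}\rangle$. On constants, $\mathcal T$ acts by the area of the disc, which is $O(Y)$. By (S1), the constants contribute $O(Y/\varphi(q))$. On any other Laplace eigenfunction, $\mathcal T$ acts by the integral over the disc of the corresponding spherical function. By (S2), that function is $O(e^{-\rho/4})$ at distance $\rho$ from the centre. So $\mathcal T$ has norm $O(Y^{3/4})$ on the orthogonal complement of the constants.
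\end{proof}

Let $\gamma\in\Gamma_q$ have trace $x\ne\pm2$, with $|x|\le CM^{4/3}$. Let $N(\gamma)$ be the set of integer pairs $(r,s)\in[-M,M]^2$ such that $P(r,s,x)\ne0$ and
$$\gamma=gg'\quad\text{for some }g,g'\in\Gamma_q\text{ with }\tr g=r,\ \tr g'=s.$$
This set depends only on the conjugacy class $[\gamma]$. Write $n(\gamma)=\#N(\gamma)$. We bound $n(\gamma)$ first individually and then on average.

\begin{lemma}\label{lem:sup}
With $t=|x|+2$ and $Y=M^2/t$, we have
$$n(\gamma)\ll\Big(\frac Y{\varphi(q)}+Y^{3/4}\Big)\log t.$$
\end{lemma}

\begin{proof}
Write $g=(g_{ij})$. If $|x|<2$, conjugate $\Gamma_q$ so that $\gamma$ is a rotation. The bounds on $\tr g$ and $\tr g^{-1}\gamma$ give
$$\|g\|^2=(g_{11}+g_{22})^2+(g_{12}-g_{21})^2-2\ll M^2,$$
and Lemma \ref{lem:lattice} applies.

If $|x|>2$, conjugate so that $\gamma=\operatorname{diag}(\mu,\mu^{-1})$, with $|\mu|>2$ and $|\mu|\asymp t$. From $r=g_{11}+g_{22}$ and $s=\mu^{-1}g_{11}+\mu g_{22}$ we get $g_{11}\ll M$ and $g_{22}\ll M/t$. Hence $g_{12}g_{21}\ll Y$. Also $g_{12}\ne0$, since $P(r,s,x)\ne0$.

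Conjugating $g$ by a power of $\gamma$ does not change $(r,s)$, so we may assume that $\sqrt Y\le|g_{12}|<\mu^2\sqrt Y$. Then, for one of $O(\log t)$ integers $j$, we have $|g_{12}|\asymp2^j\sqrt Y$ and $g_{21}\ll2^{-j}\sqrt Y$. Choose $u,u'>0$ with $uu'=t^{-1/2}$ and $u/u'=2^{-j}$. All entries of $\operatorname{diag}(u,u^{-1})\,g\,\operatorname{diag}(u',u'^{-1})$ are then $O(\sqrt Y)$. Apply Lemma \ref{lem:lattice} for each $j$.
\end{proof}

\begin{lemma}\label{lem:sum}
For each $x\ne\pm2$ with $|x|\le CM^{4/3}$,
$$\sum_q\ \sum_{[\gamma]\subset\Gamma_q,\ \tr\gamma=x}n(\gamma)\ll M^{2+\varepsilon}.$$
\end{lemma}

\begin{proof}
Fix a pair $(r,s)$ that lies in some $N(\gamma)$, say with $\gamma=gg'$, and put $P=P(r,s,x)\ne0$. Neither $g$ nor $g'$ is central. As they lie in a division algebra, $r,s\ne\pm2$. We bound the number of $(q,[\gamma])$ to which $(r,s)$ contributes.

The multiplication table of the basis $1,g,g',gg'$ depends only on $r,s,x$. So these numbers determine $q$, which divides $P$ by \eqref{eq:divides}. By the Skolem--Noether theorem, they determine $(g,g')$ up to conjugacy in the algebra. By (S1), the number of classes $[\gamma]$ is therefore at most $2^{\omega(q)+1}$ times the number of maximal orders containing $g$ and $g'$.

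We count these orders locally. There is one choice at each $p\mid q$. For $p\nmid q$, the choices are the vertices of the Bruhat--Tits tree fixed by $g$ and $g'$. If two such vertices are at distance $n$, then $g$ and $g'$ are simultaneously triangular modulo $p^n$, so $p^n\mid P$. Thus the fixed set has diameter at most $v_p(P)$.

Let $p^j$ be the conductor of $\Z_p[g]$ in the maximal order $\mathfrak o$ of $\Q_p[g]$, so that $p^{2j}\mid r^2-4$. A $g$-stable lattice $L$ satisfies $p^j\mathfrak oL\subset L\subset\mathfrak oL$. So every fixed vertex is within distance $j$ of the set of classes of $\mathfrak o$-lattices, which is a vertex, an edge or a line. The projection of the fixed set to this subtree has at most $v_p(P)+1$ vertices. A ball of radius $j$ has at most $3p^j$ vertices, so there are at most $3(v_p(P)+1)p^j$ fixed vertices. The same holds with $g'$ in place of $g$.

Take the better of the two bounds at each $p\mid P$. It follows that $(r,s)$ contributes to $O(M^\varepsilon\gcd(r^2-4,s^2-4)^{1/2})$ classes. The congruence $s^2\equiv4\pmod n$ has $O(n^\varepsilon)$ solutions, so
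$$\sum_{\substack{|r|,|s|\le M\\ r,s\ne\pm2}}\gcd(r^2-4,s^2-4)^{1/2}\ll M^\varepsilon\sum_{\substack{|r|\le M\\ r\ne\pm2}}\ \sum_{n\mid r^2-4}n^{1/2}\Big(\frac Mn+1\Big)\ll M^{2+2\varepsilon}.$$
As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Discard the $k$ with all $|k_i|\le2$. Discard also the $O(M^3\log M)$ tuples for which some $\delta_i\delta_j$ with $i\ne j$ is a square. For the remaining $k$, the algebra $B_Q$ is indefinite and no $P_{ij}$ has a rational root.

By Lemma \ref{lem:descent} and (S1), after permuting $k$ we have a realization in some $\Gamma_q$ with $q>Z$, in which
$$\gamma=g_1g_2=g_4^{-1}g_3^{-1}$$
has trace $x$ with $|x|\le CM^{4/3}$. Since $P_{12}(x)\ne0$, the element $\gamma$ is not central, so $x\ne\pm2$. Both $(k_1,k_2)$ and $(k_4,k_3)$ lie in $N(\gamma)$. The number of $k$ is therefore
$$\ll\sum_{q>Z}\ \sum_{[\gamma]}n(\gamma)^2,$$
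where $[\gamma]$ runs over the classes in $\Gamma_q$ with trace in this range. Considering which of the two terms in Lemma \ref{lem:sup} is larger, we find
$$n(\gamma)^2\ll\frac{M^4(\log t)^2}{t^2\varphi(q)^2}+n(\gamma)\,\frac{M^{3/2}\log t}{t^{3/4}},\qquad t=|x|+2.$$
By (S3) and a dyadic decomposition in $x$, the first term contributes
$$\ll M^4\sum_{q>Z}\frac{2^{\omega(q)}}{\varphi(q)^2}\sum_x\frac{h(x)(\log t)^2}{t^2}\ll\frac{M^4(\log M)^2}{Z^{1-\varepsilon}}.$$
By Lemma \ref{lem:sum}, the second term contributes
$$\ll M^{7/2+\varepsilon}\sum_{|x|\le CM^{4/3}}t^{-3/4}\ll M^{23/6+\varepsilon}.\qedhere$$
\end{proof}

\subsection{The number of Hasse failures}

Put $\tau_2=\mu_2(\Omega_2\setminus\Sigma_2)=3/16$, and put $\tau_p=\mu_p(\Sigma_p\setminus\Omega_p)$ for odd $p$. By Proposition \ref{prop:local} and Lemma \ref{lem:W}, $\tau_p=1-1/(2p)+O(p^{-2})$. The class of $(2,2,2,0)$ modulo $p$ shows that $\tau_p>0$ for every odd $p$. With $\gamma_0$ denoting Euler's constant, define
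\begin{equation}\label{eq:c0}
c_0=\frac{16}{\sqrt{2e^{\gamma_0}}}\prod_p\tau_p\Big(1-\frac1p\Big)^{-1/2}.
\end{equation}
The product converges absolutely, so $c_0>0$.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Fix $0<\eta<1$ and put $Z=(\log M)^{2+\eta}$. Let $\mathcal E$ be the set of exceptional $k\in\cK(M)$ that do not satisfy (b), that have some $|k_i|>2$, and that lie in no $\Omega_p$ with $3\le p\le Z$. By Proposition \ref{prop:local}, every $k\in\mathcal E$ is locally soluble.

At each prime $p\le Z$, the local condition defining $\mathcal E$ is an open subset of $\Z_p^4$ of measure $\tau_p$, because $\Omega_p$ is compact. For $p$ below a large constant depending on $\eta$, approximate this set from inside by a finite union of residue classes. For the other $p\le Z$, impose the stronger condition that $k$ does not reduce into $W_p$. By Lemma \ref{lem:W}, this condition has density $\tau_p(1+O(p^{-2}))$. Lemma \ref{lem:sieve} and Mertens' theorem now give, for large $M$,
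$$\#\mathcal E\ge(1-\eta)(2M)^4\prod_{p\le Z}\tau_p\sim(1-\eta)\sqrt{\frac2{2+\eta}}\cdot\frac{c_0M^4}{\sqrt{\log\log M}}.$$

Suppose that $k\in\mathcal E$ and $Q\in\cU_k(\Z)$. The algebra $B_Q$ is ramified at $2$, because $k\notin\Sigma_2$. It is split at $\infty$ and at every odd $p\le Z$. By reciprocity, it is ramified at a prime greater than $Z$. Proposition \ref{prop:key}, with $\varepsilon$ small, shows that there are only $O_\eta(M^4(\log M)^{-\eta/2})$ such $k$.

All other $k\in\mathcal E$ are Hasse failures. By Theorem \ref{thm:BM}, only $O(M^2(\log M)^9)$ of them have an empty Brauer--Manin set. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Every tuple satisfying Assumption A of \cite{Dao24} is congruent to $(-1,1,1,1)$ modulo $4$, and so is exceptional. The same is true of the Hasse failures found by computer in \cite[Section 5]{Dao24}. None of these tuples has a realization in $\SL_2(\Z)$.

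\begin{example}
For $k=(3019,5,5,5)$, Dao found the integral point $Q=(24,409,672)$. Here $B_Q=(\delta_3,P_{34}(24))=(21,22)$. This algebra is ramified at $2$, as Proposition \ref{prop:local} requires, and its other ramified place is $11$.
\end{example}

We end with a heuristic. The main term in the proof of Proposition \ref{prop:key} suggests that an algebra of small discriminant $q$ accounts for about $M^4(\log M)^2/q^2$ orbits of integral points. These orbits are spread over about $M^4/q$ tuples. One then expects almost every locally soluble $k$ to have an integral point as soon as the local conditions allow a discriminant below $(\log M)^{2-\varepsilon}$. This would make Theorem \ref{thm:fail} sharp, including its constant.

\begin{conjecture}
As $M\to\infty$,
$$\#\{k\in\cK(M):\cU_k(\AZ)\ne\emptyset,\ \cU_k(\Z)=\emptyset\}\sim\frac{c_0M^4}{\sqrt{\log\log M}}.$$
\end{conjecture}

We have proved only the lower bound in this conjecture. Our arguments do not show that the left side is $o(M^4)$. We also leave open the exact power of $\log M$ in Theorem \ref{thm:BM}, and whether the error term in Theorem \ref{thm:main} is optimal.

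\end{document}
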